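\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{{\cal L}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{proof}{\noindent{\it Proof.--} }{\hfill$\square$\medskip}

\begin{document}

\title{Large time asymptotics of the length of wave fronts:\\
an elementary proof for integrable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The wave front $S_t$ issued from a point $A$ of the Euclidean disk has a length which
grows linearly in time. This was found by Vicente \cite{Vi} and proved again in
\cite{CV} by Fourier series on the invariant tori. In \cite[Theorem 5.1]{CdV}, Colin de
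Verdi\`ere stated the law $|S_t|\sim\lambda(A)t$ for surfaces carrying an {\it integrable
Hamiltonian}, under four assumptions (A1)--(A4). This note gives an elementary proof of
that law.

The statement needs a correction first: {\it it is false as printed}. Its proof uses a
bound $N_A(\sigma)\gamma^{1/2}(\theta;W)\le C\|W\|$ \cite[Section 6]{CdV}, and both
factors on the left can blow up near a hyperbolic orbit. Section \ref{sec:ex} gives two
systems satisfying (A1)--(A4). In the first, $|S_t|/t\to\infty$ for every $A$. In the
second, $\lambda(A)$ is finite but $|S_t|/t$ is unbounded. We therefore add two
assumptions, both empty when there is no hyperbolic orbit. One of them, (A6), is the
boundedness of $N_A$, which is tacit in the bound above. The other, (A5), holds
automatically for geodesic flows, and whenever each singular leaf contains a single
critical orbit. The examples show that neither can be removed. On the other hand, (A3)
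and (A4) turn out to be unnecessary.

The method is to leave the action variables aside near the singular leaves and to use
only two commuting flows (section \ref{sec:int}) and the ordinary Morse lemma. The
non-integrable part of the speed of the front is then, up to sign, an {\it exact
derivative} (section \ref{sec:sing}), so that little length is carried by the tori close
to these leaves (section \ref{sec:len}). On the other tori the Riemann--Lebesgue lemma
suffices (Appendix \ref{app}). We need no symplectic normal form at a singular orbit, no
isochoric Morse lemma, no symplectic reduction, no expansion of singular action
integrals and no stationary phase.

The Fourier argument on the regular tori is that of \cite{CV,CdV}, in the manner of Weyl.
The period vector $e(s)$ of section \ref{sec:sing} is the little that we keep of the
circle action of \cite{Zu,CVu}. That the logarithmic passage time at a saddle produces a
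shear of constant sign is a classical idea for area-preserving flows; see \cite{SK,Ra}.
For planar autonomous flows, Hu, Li and Zhang \cite{HLZ} expand the length of a
transported curve which avoids the separatrices; Lemma \ref{lem:ell} is an analogue of
their estimate near a centre. The effect of hyperbolic leaves on polynomial entropy is
studied in \cite{LM}.

In outline, Theorem \ref{thm} says the following.

{\bf Let $H$ be an integrable Hamiltonian on a surface, with Morse--Bott singularities and
non-degenerate frequencies on a compact energy shell, and let $\lambda(A)$ be the constant
of \cite{CdV}. Then $\liminf|S_t|/t\ge\lambda(A)$ for every source $A$. Under (A5) and
(A6), $\lambda(A)$ is finite and $|S_t|/t\to\lambda(A)$.}

\section{Wave fronts}\label{sec:wf}

The setting is that of \cite{CdV}. The surface $X$ is smooth and without boundary, and
its metric $g$ is continuous and may degenerate. The Hamiltonian $H:T^\star X\to\R$ is
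smooth, it is proper over a neighbourhood of the energy $E$, and $dH\ne0$ on
$\Sigma=H^{-1}(E)$. We write $\phi_t$ for the flow of $\vec H$ on $\Sigma$, and $\gamma$
for the pull-back of $g$ to $\Sigma$.

The source $A\in X$ is such that $H|_{T^\star_AX}$ has no critical point on
$\Sigma^A=\Sigma\cap T_A^\star X$. Thus $\Sigma^A$ is a compact curve. It is nowhere
tangent to $\vec H$, because it is vertical and $\vec H$ is not. The {\it wave front}
$S_t$ is the projection of $\phi_t(\Sigma^A)$ to $X$. Its length is
$|S_t|=L_t(\Sigma^A)$, where
\[
L_t(B)=\int_B\gamma^{1/2}\Big(\phi_t(\omega);\frac{d}{d\omega}\phi_t(\omega)\Big)|d\omega|,
\qquad B\subset\Sigma^A .
\]
We fix a smooth Riemannian norm $\|\cdot\|$ on $\Sigma$. As $\gamma^{1/2}\le C\|\cdot\|$,
all upper bounds can be proved with this norm. The letter $C$ denotes constants which may
change from line to line.

\section{Integrable Hamiltonian flows}\label{sec:int}

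Near $\Sigma$ we are given a smooth {\it moment map} $M=(I,J)$, almost everywhere of rank
$2$, with $\{I,J\}=0$ and $H=\Phi(I,J)$ for a smooth $\Phi$. Let $Z_0$ be the set of
critical points of $M$ in $\Sigma$.

{\bf (A1) If $\alpha\,dI+\beta\,dJ=0$ at a point of $\Sigma$, with $(\alpha,\beta)\neq0$,
then near this point the critical set of $(\alpha I+\beta J)|_\Sigma$ is a curve, with
non-degenerate transverse Hessian.}

So $Z_0$ consists of finitely many closed orbits, called elliptic or hyperbolic according
to this Hessian. A {\it singular leaf} is a connected component of a fibre of
$M|_\Sigma$ which meets $Z_0$. It is either one elliptic orbit, or else all its critical
orbits are hyperbolic. Let $Z$ be the union of the singular leaves.

By the Liouville--Arnold theorem, $\Sigma\setminus Z$ is fibred by tori $\T_\sigma$ over
a one-dimensional manifold $\LL$, and near each torus there are coordinates
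$(\theta,\sigma)$, $\theta\in\T^2=\R^2/\Z^2$, in which
$\phi_t(\theta,\sigma)=(\theta+tV(\sigma),\sigma)$. The frequency vector $V$ is denoted by
$\tilde\nabla K$ in \cite{CdV}.

{\bf (A2) At each point of $\LL$, two of the derivatives $V',V'',\dots$ are linearly
independent.}

Viewing $dV(\sigma)$ as a constant vector field on $\T_\sigma$, we define a continuous
density on $\LL$ by
\begin{equation}\label{eq:dens}
|d\sigma|=\int_{\T^2}\gamma^{1/2}\big((\theta,\sigma);dV(\sigma)\big)\,|d\theta| .
\end{equation}

Let $\Lambda$ be a singular leaf. Take $(\alpha,\beta)$ as in (A1) at one of its critical
points, and let $f$ be the restriction to $\Sigma$ of $\alpha I+\beta J$, minus its value
on $\Lambda$. Since $dH\ne0$, the covectors $(\alpha,\beta)$ and $d\Phi$ are independent
at $M(\Lambda)$. Hence, near $\Lambda$, the levels of $f$ are the fibres of $M|_\Sigma$,
and $f$ is a Morse--Bott function with critical set $Z_0\cap\Lambda$. Our first new
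assumption is:

{\bf (A5) For each singular leaf $\Lambda$, the function $f$ has an extension $F$ near
$\Sigma$ such that $\{H,F\}=0$, and $dF=0$ at the points of $Z_0\cap\Lambda$.}

If $\Lambda$ contains only one critical orbit, in particular if it is elliptic, then
$F=\alpha I+\beta J-{\rm const}$ will do. For a geodesic flow, the extension of $f$ which
is homogeneous of degree $0$ always works.

Let $Y=\vec F|_\Sigma$, with flow $\psi_b$. This field commutes with $\vec H$, preserves
$f$ and vanishes on $Z_0\cap\Lambda$. If $\Omega$ is the symplectic form, then on
$T\Sigma$
\begin{equation}\label{eq:omega}
\Omega(\vec H,\cdot)=0,\qquad \Omega(Y,\cdot)=\pm df ,
\end{equation}
so $\vec H$ and $Y$ are independent wherever $df\neq0$. We get an action
$\Psi_w=\phi_{w_1}\circ\psi_{w_2}$ of $\R^2$ on $\Sigma$. We shall often use that, for
bounded $w$, the maps $\Psi_w$ change lengths and $\|Y\|$ by bounded factors.

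\section{The behaviour of the flow near $Z$}\label{sec:sing}

In this section we assume (A1) and (A5), and fix a singular leaf $\Lambda$.

\subsection{The elliptic case}

\begin{lemm}\label{lem:ell}
Near an elliptic orbit, $\|d\phi_t\|\le C(1+t)$ for all $t\geq0$.
\end{lemm}

\begin{proof}
The invariant function $q=|f|^{1/2}$ is comparable to the distance to $\Lambda$, and so
are $\|\nabla f\|$ and $\|Y\|$. By (\ref{eq:omega}), the frame
$(E_1,E_2,E_3)=(\vec H,\,Y/q,\,\nabla f/q)$, defined off $\Lambda$, is bounded and has a
bounded dual frame. Write $d\phi_t(v)=\sum a_i(t)E_i$. As $df$ is invariant,
$|a_3(t)|\le C\|v\|$. As $E_1$ and $E_2$ commute with $\vec H$,
\[
\textstyle\sum\dot a_iE_i=-a_3\,[\vec H,\nabla f]/q .
\]
The bracket vanishes on the orbit $\Lambda$, because $\nabla f$ does. Thus
$|\dot a_i|\le C\|v\|$.
\end{proof}

\subsection{The hyperbolic case}

\subsubsection{Crossing a saddle}

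Cut each critical orbit of $\Lambda$ by a small disk transverse to $\vec H$. By the Morse
lemma, after multiplying $F$ by a constant, each disk has coordinates $(y,\eta)$, defined
near $[-1,1]^2$, with $f=y\eta$. By (\ref{eq:omega}), $Y$ is, modulo $\vec H$, a
Hamiltonian field of $y\eta$ for an area form on the disk. Therefore
\[
y\pa_y-\eta\pa_\eta=h_1\vec H+h_2Y
\]
with $h=(h_1,h_2)$ smooth and $h_2\neq0$. Since $Y$ vanishes at the origin,
$h(0)=(0,c)$. Exchanging $y$ and $\eta$ if necessary, we assume $c>0$. We call the arcs
$z(s)=\pm(1,s)$ {\it exits} and the arcs $\tilde z(s)=\pm(s,1)$ {\it entrances}. On all of
them, $f=s$.

\begin{lemm}\label{lem:saddle}
Fix $K\geq1$. In the sector $0<|y|\le1$, $|\eta|\le\min(1,K|y|)$, we have
\[
(y,\eta)=\Psi_{u(y,\eta)}\,\psi_{c\log|y|}\,z(y\eta),
\]
where $z$ is the exit on the same side, and $u$ and $du$ are bounded. The same holds with
$y$ and $\eta$ exchanged, $-c$ in place of $c$, and an entrance in place of $z$.
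\end{lemm}

\begin{proof}
Say $y>0$, and put $s=y\eta$. Since the flows commute, following the hyperbola from
$(1,s)$ to $(y,\eta)$ amounts to applying $\Psi_w$ with $w=\int_1^yh(x,s/x)\,dx/x$. So we
take
\[
u=\int_1^y\big(h(x,s/x)-h(0)\big)\frac{dx}x .
\]
The integrand is $O(1+|s|/x^2)$, hence $u$ is bounded. So is
$du=(h(y,\eta)-h(0))\,dy/y+O(1/y)\,(y\,d\eta+\eta\,dy)$.
\end{proof}

\subsubsection{From one saddle to the next}

\begin{lemm}\label{lem:cyl}
Each component $O$ of $\Lambda\setminus Z_0$ is an orbit of $\Psi$. It is fixed pointwise
by some $\Psi_e$ with $e_1\neq0$, and it contains points $z(0)$ and $\tilde z(0)$ of an
exit and of an entrance.
\end{lemm}

\begin{proof}
The orbits are open in the surface $\Lambda\setminus Z_0$, so $O$ is one of them. As
$\Lambda$ is connected, $O$ accumulates on $Z_0$, and so it contains a half-axis of some
disk. By symmetry, say it is $\{(y,0):y>0\}$. The return map of the disk preserves $f$, so
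one of its powers preserves this half-axis near $0$. This gives
$\phi_\tau(y,0)=(y',0)=\Psi_v(y,0)$ with $v=\int_y^{y'}h(x,0)\,dx/x$. When $y\to0$, the
time $\tau$ has a positive limit and $v_1\to0$. We take $e=(\tau,0)-v$ for a small $y$.

Since $O$ is not compact, its stabilizer lies in $\R e$. Thus
$\Psi_wz(0)\mapsto w_2-w_1e_2/e_1$ is a well defined continuous function from $O$ onto
$\R$. By Lemma \ref{lem:saddle} it is bounded above on each $y$-half-axis contained in
$O$. A point where it is large is close to $Z_0$, so $\phi$ carries it in bounded time to
a half-axis, which must be an $\eta$-half-axis.
\end{proof}

Let $z$ be any exit, and let $\tilde z$ and $e$ be given by the lemma for the orbit of
$z(0)$. The map $(w,s)\mapsto\Psi_wz(s)$ is a local diffeomorphism. So, for small $|s|$,
there are smooth vectors $\tilde v(s)$ and $e(s)$, with $e_1(s)\neq0$, such that
\begin{equation}\label{eq:link}
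\tilde z(s)=\Psi_{\tilde v(s)}z(s),\qquad \Psi_{e(s)}z(s)=z(s).
\end{equation}
Put $\ell_s(w)=w_2-w_1e_2(s)/e_1(s)$, so that
\begin{equation}\label{eq:dec}
w=\frac{w_1}{e_1(s)}\,e(s)+\big(0,\ell_s(w)\big).
\end{equation}

Now let $s>0$ be small. The {\it successor} $z_+$ of $z$ is the exit of the quadrant
containing $\tilde z(s)$. Let $c$ and $c_+$ be the constants of the disks carrying $z$ and
$z_+$. Both forms of Lemma \ref{lem:saddle} apply at the point of that quadrant where
$|y|=|\eta|=\sqrt s$. With (\ref{eq:link}), they give
\begin{equation}\label{eq:next}
z_+(s)=\Psi_{(0,\,c_+|\log s|)+v(s)}\,z(s),\qquad |v|+\sqrt s\,|v'|\le C .
\end{equation}
The same lemma gives $\psi_bz(s)=\Psi_{-u}\big(\pm(e^{b/c},se^{-b/c})\big)$ for
$-\frac c2|\log s|\le b\le0$, and a similar formula for $\psi_b\tilde z(s)$ when
$0\le b\le\frac{c_+}2|\log s|$. Put $\rho(b)=e^{-|b|/\bar c}$, where $\bar c$ is the
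largest of the constants $c$. We obtain
\begin{equation}\label{eq:est}
\|Y(\psi_bz(s))\|\le C\rho(b),\qquad \|\pa_s\psi_bz(s)\|\le C/\sqrt s
\end{equation}
for $-\frac c2|\log s|-O(1)\le b\le\frac{c_+}2|\log s|$. Letting $s\to0$, the first bound
holds at $s=0$ for all $b\in\R$.

\subsubsection{The length of a transported arc}

Let $\mu$ be the measure $ds/(|s|\log^2|s|)$ near $s=0$. Note that
$\mu(]-\eps,\eps[)=2/|\log\eps|$.

\begin{prop}\label{prop:key}
Let $z$ be an exit, $\kappa\in\R$, and $\zeta(s)=\psi_{\kappa\log|s|}z(s)$. There are $C$
and $s_0>0$ such that, for every $w\in\R^2$ and every interval
$\Delta\subset[-s_0,s_0]$,
\[
\int_\Delta\|\pa_s\Psi_w\zeta(s)\|\,ds\le C+C|w|\,\mu(\Delta).
\]
\end{prop}

\begin{proof}
The two signs of $s$ are treated alike, and the constants will be uniform, so we may take
$\Delta=[s_1,s_2]$ with $s_1>0$. There are finitely many exits. The iterated successors of
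$z$ thus end in a cycle, which we write as a periodic sequence $(z_n)_{n\in\Z}$, with disk
constants $c_n$. By (\ref{eq:next}), $z_n(s)=\Psi_{W_n(s)}\zeta(s)$, where
$W_{n+1}-W_n$ is periodic in $n$ and
\[
W_n=(0,a_n|\log s|)+v_n(s),\qquad |v_n|+\sqrt s\,|v_n'|\le C(1+|n|),
\]
the $a_n$ being constants. Using (\ref{eq:dec}), write
$w-W_n(s)=\tau_n(s)e(s)+(0,b_n(s))$. For every $n$,
\begin{equation}\label{eq:repr}
\Psi_w\zeta(s)=\Psi_{\tau_n(s)e(s)}\,\psi_{b_n(s)}\,z_n(s),
\end{equation}
and by (\ref{eq:link}) any integer may be subtracted from $\tau_n$ in this formula.

The gaps $b_n-b_{n+1}=c_{n+1}|\log s|+O(1)$ are periodic in $n$ and independent of $w$.
They exceed $1$ if $s_0$ is small. Their mean $T(s)$ is comparable to $|\log s|$, and
$T'=O(1/s)$. Hence
\begin{equation}\label{eq:count}
\sum_n\rho(b_n)\le C,\qquad \frac{b_n}{T}=n_*-n+O(1),\quad\hbox{where }\
n_*(s)=\frac{\ell_s(w)}{T(s)} .
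\end{equation}

For a given $s$, take the first $n$ with $b_n\le\frac12c_{n+1}|\log s|$. Then
(\ref{eq:est}) applies to $\psi_{b_n}z_n(s)$, and $|n|\le C(1+|w|)$ by (\ref{eq:count}).
From now on $n$ runs over this finite range, which does not depend on $s$. With
$R=(1+|w|)/\sqrt s$, we have there
\[
\tau_n'=O(R),\qquad b_n'=a_n/s+O(R).
\]
In particular $|b_n'|\le\epsilon_nb_n'+CR$, with a sign $\epsilon_n$ {\it independent of
$s$}. Differentiating (\ref{eq:repr}), and using (\ref{eq:est}) and (\ref{eq:count}), we
get
\[
\|\pa_s\Psi_w\zeta\|\le C\sum_n\rho(b_n)|b_n'|+CR\le C\sum_n\epsilon_n\,\rho(b_n)\,b_n'+CR .
\]

The integral of $R$ over $\Delta$ is at most $C(1+|w|)\mu(\Delta)$. The $n$-th term of the
last sum is an exact derivative, with integral $\pm\int_{b_n(s_1)}^{b_n(s_2)}\rho$. If the
two limits have the same sign, this is at most $C\rho(b_n(s_1))+C\rho(b_n(s_2))$, and
these terms have a bounded sum. Every other term is at most $\int_\R\rho$. By
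(\ref{eq:count}), the number of these other terms is at most
\[
C+|n_*(s_2)-n_*(s_1)|\le C+C|w|\,\mu(\Delta),
\]
because $|n_*'|\le C|w|/(s\log^2s)$.
\end{proof}

\section{Estimates for $|S_t|$}\label{sec:len}

\subsection{Assumptions on the point $A$}

Put $N_A(\sigma)=\#(\Sigma^A\cap\T_\sigma)$. In \cite{CdV} it is assumed that
$\Sigma^A\cap Z$ is countable {\bf (A3)}, and that the projection
$\omega\mapsto\sigma(\omega)$ of $\Sigma^A\setminus Z$ to $\LL$ has countably many
critical points {\bf (A4)}. We use instead:

{\bf (A6) $N_A$ is bounded on the tori contained in some neighbourhood of the hyperbolic
leaves.}

\begin{prop}\label{prop:A6}
{\bf (A6)} holds if $\sigma(\omega)$ has finitely many critical points, or if $H,I,J$ are
analytic on $T_A^\star X$. It also holds for almost every $A$.
\end{prop}

\begin{proof}
By Rolle's theorem and compactness, it suffices that, near each point of $\Sigma^A\cap Z$,
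the function $f|_{\Sigma^A}$ have finitely many critical points outside its zero set. This
is clear in the first two cases. For almost every $A$, by Sard's theorem, $\Sigma^A$
misses $Z_0$ and is transverse to the surface $Z\setminus Z_0$.
\end{proof}

\subsection{Away from $Z$}

Let $\nu$ be the measure on $\Sigma^A\setminus Z$ obtained by pulling back the density
(\ref{eq:dens}) under $\sigma(\omega)$.

\begin{prop}\label{prop:reg}
Under {\bf (A1)} and {\bf (A2)}, $L_t(B)/t\to\nu(B)$ for every compact
$B\subset\Sigma^A\setminus Z$.
\end{prop}

\begin{proof}
Cutting $B$ into pieces, we may work in one chart. There
$\phi_t(\omega)=(\theta(\omega)+tU(\omega),\sigma(\omega))$, with $U=V\circ\sigma$. The
derivative in $\omega$ is $t\,(U',0)+O(1)$, and $\gamma^{1/2}$ is a seminorm. So
\[
\frac{L_t(B)}t=\int_BG\big(\omega,\theta(\omega)+tU(\omega)\big)d\omega+O(1/t),
\]
where $G(\omega,\theta)=\gamma^{1/2}\big((\theta,\sigma(\omega));U'(\omega)\big)$ is
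continuous. It vanishes where $\sigma'=0$, so we discard these points. On the rest, (A2)
shows that $\langle n,U'\rangle$ has isolated zeros for each $n\in\Z^2\setminus0$. Lemma
\ref{lem:weyl} gives the result.
\end{proof}

\subsection{Near $Z$}

\begin{prop}\label{prop:tail}
Assume {\bf (A1)}, {\bf (A5)} and {\bf (A6)}. Each $\omega_0\in\Sigma^A\cap Z$ lies in an
open arc $B$ of $\Sigma^A$ such that, with $B_\eps=B\cap\{|f|<\eps\}$,
\[
\lim_{\eps\to0}\ \limsup_{t\to\infty}\ L_t(B_\eps)/t=0 .
\]
\end{prop}

\begin{proof}
If the leaf $\Lambda$ of $\omega_0$ is elliptic, then $\Sigma^A$ is not tangent to it, so
the length of $B_\eps$ tends to $0$, and Lemma \ref{lem:ell} applies.

Let $\Lambda$ be hyperbolic. We treat each half of $B$ separately. It has a regular
parametrization $\omega(r)$, $0\le r\le r_1<1$, starting at $\omega_0$, such that for $r>0$
\begin{equation}\label{eq:param}
\omega(r)=\Psi_{u(r)}\,\psi_{a\log r}\,z(s(r)),\qquad s(r)=f(\omega(r)),
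\end{equation}
where $z$ is an exit, $a$ is a constant, and $u,u'$ are bounded. If $\omega_0\notin Z_0$,
this holds with $a=0$, by Lemma \ref{lem:cyl} and the inverse function theorem. If
$\omega_0\in Z_0$, slide $B$ along $\vec H$ into a disk. The result is an immersed arc
through the origin, on which we can take $r=|y|$ or $r=|\eta|$. Then (\ref{eq:param})
follows from Lemma \ref{lem:saddle} and (\ref{eq:link}).

By (A6), $s(r)$ takes each small non-zero value a bounded number of times. Also $s'=0$
almost everywhere on $\{s=0\}$. So the change of variable $r\mapsto s$ in Proposition
\ref{prop:key} yields the following rule. Suppose that, on an interval $Q$, we have
$\phi_t\omega(r)=\Psi_{\hat u(r)}\Psi_w\zeta(s(r))$, with $w$ constant and $\hat u$ bounded
in size and in total variation. Then
\begin{equation}\label{eq:rule}
L_t(Q\cap B_\eps)\le C+C|w|\,\mu\big(s(Q)\,\cap\,]-\eps,\eps[\big).
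\end{equation}

{\it First case: $a=0$, or $s(r)$ vanishes at $0$ to a finite order $j$.} Take $\kappa=0$
or $\kappa=a/j$ respectively. Then $a\log r-\kappa\log|s|$ is smooth up to $r=0$. So
(\ref{eq:rule}) applies to the whole half-arc with $w=(t,0)$, and gives the bound
$C+Ct/|\log\eps|$.

{\it Second case: $a\ne0$ and $s(r)$ is flat at $0$.} Take $\kappa=0$ and fix
$\delta\in\,]0,1[$. Apply (\ref{eq:rule}) to the intervals $Q_k=\,]e^{-k-1},e^{-k}]$,
$0\le k\le\delta t$, with $w=(t,-ak)$. Each small $s\neq0$ lies in a bounded number of the
sets $s(Q_k)$. The total is therefore at most $C(1+\delta t)+Ct/|\log\eps|$, with $C$
independent of $\delta$.

There remain the $r\le e^{-\delta t}$. Here $w=(t,a\log r)$ satisfies
$|w|\le C_\delta|\log r|$. By Gronwall's inequality, the Lipschitz constant of $\Psi_w$ is
at most $r^{-C_\delta}$. As $s$ and $s'$ are flat, (\ref{eq:param}) gives
\[
\|\pa_r\phi_t\omega(r)\|\le C_\delta+\frac Cr\|Y(\Psi_wz(0))\|
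\le C_\delta+\frac Cr\,\rho\big(a\log r+\ell_0(t,0)\big).
\]
The last step uses (\ref{eq:dec}) and (\ref{eq:est}) at $s=0$. The integral in $r$ is
bounded independently of $t$. Divide by $t$, let $t\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{The main result}

\begin{theo}\label{thm}
Let $X$ be a surface with a continuous, possibly degenerate, metric $g$. Let $H$ be
integrable near the energy $E$ and satisfy {\bf (A1)} and {\bf (A2)}. For a source $A$ as
in section \ref{sec:wf}, put
\[
\lambda(A)=\int_\LL N_A(\sigma)\,|d\sigma|\ \in[0,+\infty],
\]
where $|d\sigma|$ is the density (\ref{eq:dens}), which does not depend on $A$.
\begin{enumerate}
\item[(i)] We always have $\liminf_{t\to+\infty}|S_t|/t\ge\lambda(A)$.
\item[(ii)] If {\bf (A5)} and {\bf (A6)} hold, then $\lambda(A)<\infty$ and
$|S_t|=\lambda(A)\,t+o(t)$ as $t\to+\infty$.
\end{enumerate}
\end{theo}

Since (A5) holds for geodesic flows, Proposition \ref{prop:A6} gives:

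\begin{coro}\label{cor}
For an integrable geodesic flow on a closed surface satisfying {\bf (A1)} and {\bf (A2)},
we have $|S_t|=\lambda(A)\,t+o(t)$ for almost every $A$. This holds for every $A$ if $I$
and $J$ are analytic in the momenta.
\end{coro}

\section{Proof of Theorem \ref{thm}}

By the change of variable formula with multiplicities, the total mass of $\nu$ is
$\lambda(A)$. Exhausting $\Sigma^A\setminus Z$ by compact sets in Proposition
\ref{prop:reg} proves (i).

For (ii), fix $\delta>0$. By Proposition \ref{prop:tail} and compactness, $\Sigma^A\cap Z$
has an open neighbourhood in $\Sigma^A$ whose contribution to $\limsup|S_t|/t$ is at most
$\delta$. Its complement $B$ is compact and misses $Z$. Hence
\[
\lambda(A)\le\liminf|S_t|/t\le\limsup|S_t|/t\le\nu(B)+\delta\le\lambda(A)+\delta .
\]
As $\nu(B)$ is finite, so is $\lambda(A)$, and $\delta$ is arbitrary. \hfill$\square$

\section{Examples}\label{sec:ex}

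\subsection{Surfaces of revolution and ellipsoids}

Here the integrals are polynomial in the momenta. Whenever (A1) and (A2) hold, Corollary
\ref{cor} applies to every source. This includes the poles and the umbilics, where
$\lambda(A)=0$.

\subsection{A family of Schr\"odinger Hamiltonians}

The rest of this section is not used in the proof; it shows that (A5) and (A6) cannot be
dropped. Take $X=(\R/2\pi\Z)^2$ with canonical coordinates $(x,y,\xi,\eta)$ on
$T^\star X$, the energy $E=0$, and
\[
H=\tfrac12\Big(\eta^2+m(y)\,(\xi^2-k-\sin^2y)\Big),\qquad M=(H,\xi),
\]
where $m>0$ is analytic and $k>1$. This is $\frac12g^\star$ plus a potential, for
$g=dx^2/m+dy^2$. On $\Sigma$,
\[
s:=k-\xi^2=\eta^2/m-\sin^2y .
\]
So (A1) holds. The hyperbolic orbits are given by $\eta=\sin y=0$ and lie at $s=0$. The
elliptic ones lie at $s=-1$.

On a regular torus, $(y,\eta)$ has a period $T(s)$, during which $x$ advances by
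$\xi P(s)$, with $P=\int_0^Tm\,dt$. The functions $T$ and $P$ are analytic and independent
of $k$, and $T$ is comparable to $|\log|s||$ as $s\to0$. We have
\begin{equation}\label{eq:freq}
V=\Big(\frac{\xi P}{2\pi T},\frac1T\Big),\qquad \pa_{\theta_1}=2\pi\pa_x,\qquad
\pa_{\theta_2}=T\vec H-\xi P\,\pa_x .
\end{equation}

By analyticity, (A2) can fail on a component of $\LL$ only if $V$ stays on a line, that
is, only if $\xi P$ is a linear combination of $1$ and $T$. Where $s>0$, the component is
$|\xi|<\sqrt k$, and parity in $\xi$ excludes this. Where $s<0$, the functions
$\sqrt{k-s}\,P(s)$ for distinct $k$ are linearly independent, so it happens for at most
two values of $k$ on each component. We fix a $k$ for which (A2) holds.

\subsection{Assumption (A5) cannot be dropped}

Take $m=2+\cos y$ and any $A$. Then $\Sigma^A$ is an ellipse, on which $\xi$ has two
critical points. So (A3), (A4) and (A6) hold, and $N_A=1$ on the tori with $s>0$. By
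(\ref{eq:freq}),
\[
dV=\frac1T\big(d(\xi P)\,\pa_x-dT\,\vec H\big),
\]
whose $\pa_x$-component is $(d(\xi P)-m\xi\,dT)/T$. As $s\to0^+$, a trajectory spends a
fraction of its period bounded from below in each of the regions $m>5/2$ and $m<3/2$. In
one of the two, this component has modulus at least $|\xi\,dT|/2T$. So
$|d\sigma|\ge C^{-1}|dT|/T$ for small $s>0$, and $\lambda(A)=\infty$ because
$T\to\infty$. By Theorem \ref{thm}(i), $|S_t|/t\to\infty$ for every $A$.

\subsection{Assumption (A6) cannot be dropped}

Take $m=1$ and the flat metric. For $s>0$, the period
$T=\int_0^{2\pi}(s+\sin^2y)^{-1/2}dy$ is decreasing and equals $2|\log s|+O(1)$. Replace
$H$ by $H(x,y+p(\eta),\xi,\eta)$, where $p$ is smooth, $0\le p\le1$, and $p=0$ for
$|\eta|\ge1$. This is a symplectic change of variables, so (A1) and (A2) persist. So does
(A5), which holds because $dH=\xi\,d\xi$ on the critical orbits. For $A=(0,0)$, the set
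$\Sigma^A$ is the regular curve
\[
\xi^2=k-s(\eta),\qquad s(\eta)=\eta^2-\sin^2p(\eta).
\]

Near $\eta=1/2$ we may prescribe any small smooth function $s(\eta)$, and then $p$ is close
to $\pi/6$. Put $s_n=\exp(-4^n)$, and let $K>1$ be a constant to be chosen. As
$\eta\downarrow1/2$, we let $s(\eta)$ decrease to $0$, except that for each large $n$, on
an interval of length $2^{-n}$, it goes back and forth $8^n$ times between $s_n$ and
$s_n/K$. This can be done smoothly, since $s_n$ is smaller than any power of $2^{-n}$. We
arrange that $s(\eta)$ has only finitely many other critical points. Then (A3) and (A4)
hold.

Here $P=T$, and the average $g$-length of $\pa_{\theta_2}$ on a torus is bounded. By
(\ref{eq:freq}), $|d\sigma|\le|d\xi|+C|d(1/T)|$. This has finite mass, as $T$ is monotone
on each side of $s=0$. Each passage between $s_n$ and $s_n/K$ contributes $O(16^{-n})$.
Thus $\lambda(A)\le C+C\sum8^n16^{-n}<\infty$.

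Along the rays concerned, $q=y+p(\eta)$, lifted to $\R$, starts in $[1/2,1]$ and obeys
$\dot q=(s+\sin^2q)^{1/2}$. It reaches $3$ within a fixed time $\tau$. Choose $K$ so that
$T(s/K)\ge T(s)+\tau$ for small $s$, and put $t_n=T(s_n)+\tau=O(4^n)$. At time $t_n$, the
rays with $s=s_n$ have $y\geq2\pi+2$, while those with $s=s_n/K$ have $y\le2\pi+1$. Each
passage therefore gives an arc of $S_{t_n}$ of length at least $1$. So
$|S_{t_n}|\ge8^n$, and $|S_t|/t$ is unbounded.

\appendix
\section{An equidistribution lemma}\label{app}

\begin{lemm}\label{lem:weyl}
Let $B$ be a Borel subset of a compact interval $Q$, and let $\theta:Q\to\T^2$ and
$U:Q\to\R^2$ be smooth. Assume that $\langle n,U'\rangle\ne0$ almost everywhere on $B$, for
each $n\in\Z^2\setminus0$. Then, for every continuous $G$ on $Q\times\T^2$,
\[
\lim_{t\to\infty}\int_BG\big(\omega,\theta(\omega)+tU(\omega)\big)\,d\omega
=\int_B\int_{\T^2}G(\omega,\theta)\,d\theta\,d\omega .
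\]
\end{lemm}

\begin{proof}
By uniform approximation we may take $G=a(\omega)e^{2\pi i\langle n,\theta\rangle}$, and
the case $n=0$ is trivial. For $n\neq0$, the set $B$ is covered, up to a null set, by
countably many disjoint intervals on which $\langle n,U\rangle$ is a coordinate. On each
of them the integral tends to $0$, by the Riemann--Lebesgue lemma. The sum over the
intervals is dominated by $\int_B|a|$.
\end{proof}

\end{document}
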